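\documentclass[aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Near-deterministic multi-photon source and teleporter
built from pulsed twin-photon sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A source that can be tuned to any state of $N$ photons, each with any
number of time bins, is proposed and analyzed. It consists of
independent pulsed twin-photon sources, one fixed passive
interferometer and one adjustable 1-photon analyzer. It delivers the
state, up to known local corrections, with probability arbitrarily
close to one. The same device teleports any $d$-dimensional state with
infidelity $\epsilon$ using $O(d/\epsilon)$ auxiliary pairs, and no
fixed interferometer fed with independent pairs achieves a lower
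order. Unselected downconversion light can replace the auxiliary
pairs. The results are theoretical and assume ideal components.
\end{abstract}

\maketitle

%\section{Introduction}
Quantum communication runs on entanglement. Teleportation and
entanglement swapping consume it between two parties \cite{tele}, and
other protocols need it among three or more. Downconverted photons,
however, are born in pairs. Brendel, Gisin, Tittel and Zbinden showed
how to entangle such twin-photons in time bins \cite{Brendel}. Their
pulsed source can be tuned to any 2-qubit state, and a longer train of
pump pulses gives pairs of higher dimension \cite{Riedmatten}. The
weak point is the joining of pairs. The coupler of
Ref.~\cite{Brendel} swaps qubits half of the time, and the GHZ-states
proposed there are post-selected.

Much has been gained since for qubits. Auxiliary single photons raise
the efficiency of unambiguous Bell analysis to $3/4$ \cite{Ewert} and
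to $403/512$, and the latter family of analyzers tends to a maximally
entangling measurement \cite{YIY}. Pairs of large dimension can be
joined almost surely, but only a qubit survives \cite{YA}. In
dimension $d>2$, auxiliary photons are indispensable
\cite{Calsamiglia}. The best known qudit fusion gates succeed with
probability $2/d^2$ for even $d$ and $2/[d(d+1)]$ for odd $d$
\cite{Bharos,Ustun}, and with the minimal number of auxiliary photons
one cannot exceed $1/d$ \cite{UG}. Probabilities close to one are
reached in Refs.~\cite{KLM,Dusek,Grice}, but these schemes consume
entangled states of many photons, the very resource one would like to
produce. \"Ust\"un and Gullans recently asked whether resources of
dimension $D\gg d$ could help when $d>2$ \cite{UG}.

In this letter we show that they do, and that independent twin-photon
pairs are the only resource needed. With them a fixed interferometer
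teleports a state of any dimension, carried by any number of photons,
with probability close to one. As a result, the tunable 2-photon
source becomes a tunable $N$-photon source.

We begin with the interferometer and one inequality that it obeys. The
source and the proof of its performance come next, followed by a
matching lower bound and by applications. Components are taken to be
lossless, and photons to be identical except for their fiber and time
bin. Each twin-photon source is assumed to emit one pair on demand.
For the auxiliary light this last assumption is removed at the end.

%\section{The mixer}
The interferometer, which we call the mixer, is drawn in Figure 1. It
contains only couplers, fixed phases and delay lines. There are $K$
input fibers $f=0,\dots,K-1$, each carrying the time bins
$t=0,\dots,D-1$. Every fiber is split evenly into $L\ge D$ arms, with
delays of $\tau=0,\dots,L-1$ bins. Choose an odd prime $Q\ge KL$ and
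put $\omega=e^{2\pi i/Q}$. Arm $(f,\tau)$ enters port $j=fL+\tau$ of a
multiport with $Q^2$ outputs $(\alpha,\beta)$, where
$\alpha,\beta=0,\dots,Q-1$. The amplitude from $j$ to
$(\alpha,\beta)$ is
\begin{equation}
Q^{-1}\omega^{\alpha j^2+\beta j}.
\label{amp}
\end{equation}
These are the phases of mutually unbiased bases \cite{WF}. The sum
over $\beta$ shows that different ports have orthonormal amplitude
vectors, so the multiport can be built without loss \cite{Reck}.

A click is labeled by $x=(\alpha,\beta,T)$, with $T$ the time of
arrival. Suppose that $D-1\le T\le L-1$. Then every input mode $(f,t)$
contributes, through the port $j=fL+T-t$, and different modes use
different ports. Each such time therefore has probability $1/L$,
whatever the state. We discard a run if a click falls outside this
window. With $M$ photons this happens with probability at most $MD/L$,
which can be made as small as desired. All statements about the mixer
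refer to the remaining runs. In these, a photon undergoes the
measurement
\begin{equation}
E_x=q\,\ket{g_x}\bra{g_x},\qquad q^{-1}=Q^2(L-D+1),
\end{equation}
where $\av{g_x|f,t}=\omega^{\alpha j^2+\beta j}$. Note that $1/q$ is
the number of outcomes. Two photons give the same $x$ with probability
below $M^2qKD$, so for large $L$ the detectors need not resolve photon
numbers.

We use only one property of this measurement. For any operator $X$,
\begin{equation}
\sum_x q\,|\bra{g_x}X\ket{g_x}|^2\le|\tr X|^2+\|X\|^2,
\label{one}
\end{equation}
where $\|X\|^2=\tr X^\dagger X$. Indeed, fix $T$ and label the modes
by their ports. The element $X_{jj'}$ enters $\bra{g_x}X\ket{g_x}$
with the phase $\omega^{\alpha(j^2-j'^2)+\beta(j-j')}$. For $j\neq j'$
the two frequencies determine $j-j'$ and $j+j'$ modulo $Q$, hence $j$
and $j'$. By Parseval's identity the left side of (\ref{one}) equals
$|\tr X|^2+\sum_{j\ne j'}|X_{jj'}|^2$.

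Now let $M$ photons enter. We describe them by a symmetric state of
$M$ particles, possibly entangled with an outside system $R$. Counting
them amounts to measuring $E_x$ on each particle and forgetting the
order. All orderings of a record ${\bf x}=(x_1,\dots,x_M)$ have the
same effect, so we may sum over ordered records. For an operator $X$
on $R$ and the photons, define the operator on $R$
\begin{equation}
X_{\bf x}=\tr_{\rm photons}
\big[(E_{x_1}\otimes\dots\otimes E_{x_M})X\big].
\end{equation}
Apply (\ref{one}) to one particle after the other, for each matrix
element of the remaining systems. This gives
\begin{equation}
q^{-M}\sum_{\bf x}\|X_{\bf x}\|^2\le
\sum_{s=0}^M\binom{M}{s}\|X^{(s)}\|^2,
\label{many}
\end{equation}
where $X^{(s)}$ is the reduction of $X$ to $R$ and $s$ particles
\cite{moments}.

The right side is easy to evaluate for independent sources. For an
$m$-photon operator $X$, put $G_s=\binom{m}{s}X^{(s)}$ and
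\begin{equation}
W(z)=\sum_{s=0}^m\|G_s\|^2\,z^s(1-z)^{m-s}.
\label{W}
\end{equation}
The $G_s$ are the normally ordered correlations. Between occupation
patterns ${\bf k},{\bf l}$ of $s$ photons, their elements are
$\tr_{\rm photons}[a^{\bf k}X(a^{\bf l})^\dagger]/
\sqrt{{\bf k}!\,{\bf l}!}$.
Suppose that $X$ is a product over blocks of disjoint modes, each
block having a definite photon number. These elements then factorize,
and they vanish unless ${\bf k}$ and ${\bf l}$ put equally many
photons in each block. Thus $G_s$ is the direct sum, over
$s_1+s_2+\dots=s$, of the products
$G_{s_1}\otimes G_{s_2}\otimes\cdots$. It follows that $W$ is the
product of the functions $W_b$ of the blocks. Since
$(M+1)\int_0^1z^s(1-z)^{M-s}dz=1/\binom{M}{s}$, inequality
(\ref{many}) becomes
\begin{equation}
q^{-M}\sum_{\bf x}\|X_{\bf x}\|^2\le
(M+1)\int_0^1\prod_bW_b(z)\,dz .
\label{key}
\end{equation}

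%\section{The source}
The source is shown in Figure 2. Its building block is the twin-photon
source of Ref.~\cite{Brendel}, pumped by $D$ coherent pulses. It emits
into two fibers the state
\begin{equation}
\ket{\Phi_D}=\frac1{\sqrt D}\sum_{t=0}^{D-1}\ket{t}\otimes\ket{t}.
\end{equation}
Such pairs play three roles. First, $N$ pairs of dimensions
$2\le d_i\le D$ each send one twin into the mixer. We call these twins
the input, and $d=d_1\cdots d_N$ its dimension. The $N$ other twins
leave freely and form the system $R$. Second, one pair $\Phi_D$ sends
one twin into the mixer, while the other, the control photon, waits in
a delay line. Third, $n$ auxiliary pairs $\Phi_D$ send both twins into
the mixer. In all, $M=2n+N+1$ photons are detected.

A record ${\bf x}$ defines a known linear map $A_{\bf x}$ from the
input to the control photon, with
$\sum_{\bf x}A_{\bf x}^\dagger A_{\bf x}=1$. Take $D\ge d$ and write
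$A_{\bf x}=V_{\bf x}|A_{\bf x}|$, with $V_{\bf x}$ an isometry. Any
unitary on a single photon can be realized with a multiport, once a
switch has sent its time bins into separate arms \cite{Brendel,Reck}.
There are then two ways to proceed. In the deterministic mode, one
undoes $V_{\bf x}$ and accepts every record. Let $F$ be the mean
fidelity of $R$ and the control photon with $\Phi_d$, that is, the
entanglement fidelity of the teleportation. In the exact mode, one
also applies the filter $a_{\bf x}|A_{\bf x}|^{-1}$, where $a_{\bf x}$
is the least singular value of $A_{\bf x}$ \cite{filter}. Records with
$a_{\bf x}=0$ count as failures. If no click occurs at the reject
ports of the filter, the input has been teleported without any error.
This has probability $P=\sum_{\bf x}a_{\bf x}^2$ for every input
state.

Our main result is that, for $n,D\ge10$,
\begin{equation}
F\ge1-\epsilon,\qquad P\ge1-\sqrt{2d\,\epsilon},
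\label{main}
\end{equation}
where
\begin{equation}
\epsilon=(d+1)\Big(\frac1D+\frac7n\Big).
\label{eps}
\end{equation}

To tune the source to a state $\ket{\psi}$ of the $N$ free photons, it
remains to measure the control photon. Let $U$ run over the $d^2$
products of generalized Pauli operators, one for each free photon.
Each factor shifts the time bins cyclically and applies a linear
phase. Since $\sum_UU\ket{\psi}\bra{\psi}U^\dagger=d\cdot1$, the
complex conjugates of the vectors $U\ket{\psi}/\sqrt d$ define a
complete measurement. Applied to one half of $\Phi_d$, its outcome $U$
leaves the other half in the state $U\ket{\psi}$.

Hence, in the exact mode, the source emits $\ket{\psi}$ with
probability $P$, up to the known local operation $U$. In the
deterministic mode the mean fidelity with $U\ket{\psi}$ is at least
$F$. This is because it is the mean of a positive operator that has
$\Phi_d$ as an eigenvector of eigenvalue 1. The correction, the filter
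and the final measurement together form a single 1-photon analyzer,
the only element that is set according to the record.

%\section{Proof of the performance}
Let us now prove (\ref{main}). The idea is that of decoupling
\cite{HOW}: if the clicks tell almost nothing about $R$, its
entanglement must have passed to the control photon. Let $X$ be the
state of $R$ and the $M$ photons. Then
$X_{\bf x}=(A_{\bf x}^\dagger A_{\bf x})^T/d$. The eigenvalues
$\lambda$ of all the $X_{\bf x}$ together are $J=d\,q^{-M}$
nonnegative numbers with sum 1. Put $Z=J\sum\lambda^2$, which equals 1
when they are all equal.

In the deterministic mode the Kraus operators are $|A_{\bf x}|$, so
\begin{equation}
F=\frac1d\sum_{\bf x}\big(\tr\sqrt{X_{\bf x}}\big)^2
\ge\frac1J\Big(\sum\sqrt\lambda\Big)^2\ge\frac1Z .
\label{FZ}
\end{equation}
The first inequality is that of Cauchy and Schwarz. The second is
H\"older's, in the form
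$(\sum\lambda)^3\le(\sum\sqrt\lambda)^2\sum\lambda^2$. In the exact
mode, $a_{\bf x}^2$ is $d$ times the least eigenvalue of $X_{\bf x}$.
It is therefore at least $q^M-d\,\|X_{\bf x}-1/J\|$. Using
$q^{-M}\sum_{\bf x}\|X_{\bf x}-1/J\|^2=(Z-1)/d$ and the Cauchy-Schwarz
inequality, we get
\begin{equation}
P\ge1-\sqrt{d(Z-1)} .
\label{PZ}
\end{equation}

It remains to bound $Z$, which is $d$ times the left side of
(\ref{key}). Write $u=z(1-z)$ and $\gamma=1-1/D$. There are three
kinds of blocks:
\begin{align}
W_{\rm input}&=(1-z+d_iz)/d_i,\\
W_{\rm twin}&=1-z+z/D,\\
W_{\rm pair}&=(1-z)^2+2u/D+z^2=1-2\gamma u .
\end{align}
The first is an input photon together with its partner in $R$, for
which $G_0=1/d_i$ and $G_1$ is a pure state. The second is the twin of
the control photon, which is maximally mixed over $D$ bins. The third
is an auxiliary pair, whose $G_1$ equals $1/D$ on $2D$ modes. Here one
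sees why the auxiliary photons are entangled. Two independent single
photons would give $W=1$. A pair gives $W<1$ inside the interval, so
many pairs confine $z$ to its two ends.

The function $\prod_i(1-z+d_iz)$ is convex on $[0,1]$, so it lies
below its chord $1-z+dz$. Thus
\begin{equation}
\frac{Z}{M+1}\le\int_0^1(1-z+dz)\Big(1-z+\frac zD\Big)
(1-2\gamma u)^n\,dz .
\end{equation}
Since $u$ is symmetric under $z\to1-z$, the product of the first two
factors may be replaced by its symmetric part,
\begin{equation}
\Big(1+\frac dD\Big)\Big(\frac12-u\Big)+\Big(d+\frac1D\Big)u .
\end{equation}
With $y=|1-2z|$ one has $1-y\le1-y^2=4u$. The symmetric part is
therefore at most $(1+d/D)\,y/2+(d+1)(1+1/D)\,u$. The two resulting
integrals obey
\begin{align}
\int_0^1y\,(1-2\gamma u)^ndz&\le\frac1{\gamma(n+1)},\\
\int_0^1u\,(1-2\gamma u)^ndz&\le\frac2{\gamma^2n^2}.
\label{int2}
\end{align}
For the first, take $u$ as the variable on each half of the interval.
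For the second, use $z/2\le u\le z$ on $[0,1/2]$ to bound it by
$2\int_0^\infty ze^{-\gamma nz}dz$. Collecting terms,
\begin{equation}
Z\le\Big(1+\frac N{2n+2}\Big)\Big(\frac{D+d}{D-1}+B\Big),
\end{equation}
where
\begin{equation}
B=\frac{4(d+1)(n+1)D(D+1)}{n^2(D-1)^2}\le\frac{6(d+1)}n
\end{equation}
for $n,D\ge10$. As $N\le d$, we conclude that
\begin{equation}
\frac1Z\ge\frac{D-1}{D+d}-B-\frac N{2n+2}\ge1-\epsilon .
\end{equation}
With (\ref{FZ}) this is the first half of (\ref{main}). If
$\epsilon\le1/2$, then $Z-1\le2\epsilon$ and (\ref{PZ}) gives the
second half. For larger $\epsilon$ the second half is trivial.

%\section{Optimality}
Could a better interferometer manage with far fewer pairs? It could
not. Let the input be one photon of dimension $d\ge2$. Let it enter an
arbitrary fixed passive interferometer, followed by photon counters,
together with independent blocks of one or two photons each. The
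blocks may be entangled with the receiver, who may apply any operation
depending on the counts. If $M$ photons enter in all, then
\begin{equation}
1-F\ge\frac{d}{100\,(d+M)} .
\label{lower}
\end{equation}
So for small $\epsilon$ the order $d/\epsilon$ of the number of pairs
in (\ref{eps}) is optimal. The proof is in the spirit of the bounds
that conservation laws impose on measurements \cite{WAY}. We exhibit a
correlation between $R$ and the counts that only the noise of many
photons can hide.

Compare two joint states of $R$ and the counts. In $\rho_1$, the input
is maximally entangled with $R$. In $\rho_2$, both are maximally mixed
and independent. The counts have the same distribution in the two
cases. Let $\varphi=\tr|\sqrt{\rho_1}\sqrt{\rho_2}|$. It is the mean,
over the counts, of the root fidelity between the conditional state of
$R$ and $1/d$. The receiver cannot change that conditional state, and
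a partial trace cannot decrease a fidelity. Hence $F\le\varphi$.

Let $\ket{e_k}$ be the mode that the interferometer sends to counter
$k$, and $\hat n_k$ its photon number. Let $\ket{v_k}$ be the
projection of $\ket{e_k}$ on the $d$ modes of the input photon, so
that $\sum_k\av{v_k|v_k}=d$. Let $\Pi_k$ project $R$ on the complex
conjugate of $\ket{v_k}$, or on any one state if $v_k=0$. The operator
$h=\sum_k\Pi_k\otimes\ket{e_k}\bra{e_k}$ satisfies $h^2=h$ and
$\tr_Rh=1$. Consider
\begin{equation}
H=\sum_k\Pi_k\hat n_k=\sum_{ij}h_{ij}a_i^\dagger a_j
=\sum_{b',b}H_{b'b},
\end{equation}
where $H_{b'b}$ collects the terms with $i$ in block $b'$ and $j$ in
block $b$. The input and the empty modes count as two further blocks.
For each block $b$ other than the input, let $C_b$ be the operator on
$R$ obtained by averaging $H_{bb}$ over that block. For the input put
$C_b=0$. Then $Y=H-\sum_bC_b$ is an observable of $R$ and the counts.
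Only the input contributes to its mean, which is
$\sum_k\av{v_k|v_k}/d=1$ in $\rho_1$ and $1/d$ in $\rho_2$.

To bound $\av{Y^2}$ in either case, purify each block and call the
total initial state $\Psi$. The vectors $H_{b'b}\Psi$ with $b'\ne b$
and the vectors $(H_{bb}-C_b)\Psi$ are all mutually orthogonal. The
former are told apart by the photon numbers in the blocks. For the
latter, orthogonality follows by averaging first over a block other
than the input, which is independent of everything else. The same
averaging shows that subtracting $C_b$ does not increase the norm.

Next, write $H_{b'b}\Psi=\sum_{i\in b'}a_i^\dagger w_i$ with
$w_i=\sum_{j\in b}h_{ij}a_j\Psi$. The map
$(w_i)\mapsto\sum_ia_i^\dagger w_i$ is the adjoint of
$w\mapsto(a_iw)$, whose squared norm is the photon number of $w$ in
block $b'$. Here that number is at most 3. Using $h^2=h$,
\begin{equation}
\sum_{b'}\|H_{b'b}\Psi\|^2\le3\sum_i\|w_i\|^2=3\av{H_{bb}} .
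\end{equation}
For the input, $\av{H_{bb}}\le1$. For any other block, with $m$
photons, $\tr_Rh=1$ gives $\av{H_{bb}}=m/d$. Therefore
$\av{Y^2}\le3(1+M/d)$ in both states.

Finally, take purifications $\psi_1,\psi_2$ of $\rho_1,\rho_2$ with
overlap $\varphi$. Then
\begin{equation}
\Big(1-\frac1d\Big)\varphi=
\bra{\psi_1}\Big(Y-\frac1d\Big)\ket{\psi_2}
-\bra{\psi_1}(Y-1)\ket{\psi_2}.
\end{equation}
The vector $(Y-1/d)\psi_2$ is orthogonal to $\psi_2$, and
$(Y-1)\psi_1$ is orthogonal to $\psi_1$. Each term on the right is
thus at most $\sqrt{1-\varphi^2}$ times a standard deviation of $Y$.
With $1-1/d\ge1/2$ this gives $\varphi^2\le48(1+M/d)(1-\varphi^2)$.
Hence $1-\varphi^2\ge d/[49(d+M)]$, and (\ref{lower}) follows from
$1-F\ge(1-\varphi^2)/2$.

%\section{Applications}
%\subsection{Teleportation and entanglement swapping}
The first applications are teleportation and entanglement swapping in
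any dimension. Let Alice keep the mixer and let the control photon
travel to Bob. Alice needs no active element at all. After his filter,
Bob holds her $d$-dimensional state, or shares exactly $\Phi_d$ with
whoever was entangled with it. The probability $P$ tends to one, to be
compared with about $2/d^2$ for the gates of
Refs.~\cite{Bharos,Ustun}. This answers the question of
Ref.~\cite{UG}. It does not conflict with the limit $1/d$ proved
there, which concerns $d-2$ auxiliary photons.

Moreover, the mixer does not depend on which $d$-dimensional subspace
of the $D$ bins the input occupies, and neither does the proof. So the
control photon of one station can be fed, uncorrected, into the next.
The least singular value of the overall map is at least the product of
those of the stations, each restricted to the subspace it receives.
Summing over the records from the last station to the first, a chain
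of $k$ stations teleports exactly with probability at least
$1-k\sqrt{2d\epsilon}$. A single correction at the far end suffices.

%\subsection{Analyzers and GHZ-states}
Since the input may consist of several photons, the device is also a
universal analyzer. It moves their joint state onto one photon, on
which linear optics can perform any measurement. In particular, all
Bell states or all GHZ-states of any dimension are identified without
error, with probability $P$.

For a general $N$-photon state the number of pairs grows with the full
dimension $d$, which is exponential in $N$. GHZ-states are cheaper.
Take $N$ pairs of dimension $d_0$ and a chain of $N-2$ stations linked
by further such pairs. Let each station measure three photons in the
GHZ basis. This leaves the $N$ free twins in a GHZ-state, up to known
Pauli operators \cite{Bose}. Each station has $d=d_0^3$, and the total
failure probability is below $N\sqrt{2d\epsilon}$. The number of pairs
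is thus polynomial in $N$, in $d_0$ and in the inverse failure
probability. Heralded sources of such states \cite{Paesani}, or of
general states \cite{Aralov}, succeed with small probability. They can
be multiplexed \cite{Migdall}, but this puts switches in the path of
the emitted photons. Here these photons go straight from their
crystals to the users.

%\section{Concluding remarks}
One generalization deserves a proof, because a real crystal does not
emit pairs on demand. The auxiliary light can be raw downconversion,
with no multiplexing and no selection. Suppose that the auxiliary
blocks are drawn independently at random, each in a known pure state
with a known photon number $m$. Assume that their averages obey
\begin{equation}
\overline{W}\le1-cu,\qquad \overline{mW}\le C,
\label{cond}
\end{equation}
for all $z$, with constants $c,C>0$.

Apply (\ref{key}) to the state $X$ minus the state in which $R$ and
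the input are maximally mixed and independent. This replaces
$X_{\bf x}$ by its traceless part $\Delta_{\bf x}$. In the input
block, $G_s$ is a direct sum over sets of $s$ photons, and in each
term a maximally entangled projector is replaced by its traceless
part. This cancels $G_0$ and increases no norm. The input block
therefore has
\begin{equation}
d\,W\le1-z+dz-(1-z)^N\le2dz .
\end{equation}
Put $\delta=d\,q^{-M}\sum_{\bf x}\|\Delta_{\bf x}\|^2$. Averaging over
the $n\ge N$ auxiliary blocks gives
\begin{equation}
\overline\delta\le2d\,(N+2+Cn)\!\int_0^1\!\Big(u+\frac1D\Big)
(1-cu)^{n-1}dz .
\end{equation}
As in (\ref{int2}), this is $O(d/n+d/D)$. Now
$a_{\bf x}^2\ge\tr X_{\bf x}-d\|\Delta_{\bf x}\|$, so that
$P\ge1-\sqrt{d\delta}$. By concavity of the square root,
\begin{equation}
1-\overline P=O\big(d\sqrt{1/n+1/D}\,\big),
\label{raw}
\end{equation}
which is the same order as in (\ref{main}). The probability of a click
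outside the window is now at most $\overline MD/L$.

A block that satisfies (\ref{cond}) is made as follows. Take
$\kappa=2^r$ single-mode crystals, labeled by binary strings and
pumped by one pulse. Each emits $l$ pairs with probability
$(1-\mu/\kappa)(\mu/\kappa)^l$. Count the idlers of each crystal, and
let $k$ be their total number. Split each signal on a 50\% coupler.
Count the reflected light behind a Walsh-Hadamard multiport, and send
the $m$ transmitted photons to the mixer, whatever the counts. For
$\kappa=4$ the circuit is a familiar Bell state generator \cite{BSG},
except that we keep its failures too.

Consider first $k\le4$ photons from distinct crystals. If $m\le1$ or
$m=k$, then $W=1$. If $m=k-1$, then $G_1$ has diagonal elements $m/k$
and off-diagonal elements $\pm1/k$, so $\|G_1\|^2=m$. A pure state has
$\|G_s\|=\|G_{m-s}\|$, and $m\le3$, so again $W=1$.

There remains $m=2$ with $k=4$, which has conditional probability
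$3/8$. Multiply the two Walsh functions that clicked, to obtain a sign
on each of the four crystals. The amplitude that two given photons
were the reflected ones has a fixed modulus if their signs agree, and
vanishes otherwise. Four equal signs leave six terms, with
$\|G_1\|^2=7/3$ and $W=1+u/3$. A split of three against one leaves
three terms, which form two independent photons, with $W=1$. A split
of two against two leaves the two terms of a Bell state, with $W=1-u$.
Among the Walsh functions these patterns occur in the ratio $1:4:3$,
or $1:0:3$ if the four labels add up to zero modulo 2. Weighting them
by their numbers of terms, the first and the last are equally likely,
with probability $1/4$ or $1/2$ each. Four photons from distinct
crystals thus give $W\le1-u/16$ on average.

In all other events, $\|G_s\|\le\binom ms$ gives $W\le1+4^ku$. Let
$\kappa$ grow at fixed $\mu$. The probability of $k$ photons from
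distinct crystals tends to $e^{-\mu}\mu^k/k!$, and $\overline{4^k}$
tends to $e^{3\mu}$. The first condition in (\ref{cond}) therefore
holds with a constant $c$ that tends to
\begin{equation}
e^{-\mu}\Big[\frac{\mu^4}{384}-\sum_{k\ge5}\frac{(4\mu)^k}{k!}\Big].
\end{equation}
This is positive for small $\mu$. Fix such a $\mu$ and a large
$\kappa$. The second condition holds with the finite constant
$C=\overline{k\,4^k}$, which proves (\ref{raw}) for raw
downconversion. The value of $c$ obtained in this way is tiny, so this
is a result of principle. With four single photons per block and
$\kappa=4$, the same count gives $c=1/8$.

Some limitations should be stated. The mixer has polynomial size but
is large, and no experiment is reported here. A photon lost in it is
revealed by the total count, but a transmission $\eta$ reduces the
rate by $\eta^M$. The map $A_{\bf x}$ is a sum over permutations of
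the clicks, and we know no way to compute it in a time polynomial in
$n$. The bound (\ref{lower}) concerns the deterministic mode with a
1-photon input. We have not shown that the cost of the exact mode, or
the dimension $D$, is optimal.

In conclusion, independent pulsed twin-photon sources and one fixed
interferometer teleport any state of any number of time-bin photons
almost surely, and the number of pairs needed for a given fidelity has
the optimal order. Adding one adjustable 1-photon analyzer gives a
near-deterministic source, and a near-complete analyzer, for arbitrary
multi-photon time-bin states. No entangled state of more than two
photons has to be supplied.

\section*{Figures}
\begin{enumerate}
\item
\[
\text{fiber }f\to\boxed{L\text{ delays}}\to
\boxed{\text{multiport}}\to(\alpha,\beta,T)
\]
The mixer. Each of the $K$ fibers has its own delay lines. All of them
feed one multiport with the amplitudes (\ref{amp}). The detectors
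record the output and the time of arrival.

\item
\[
\begin{array}{rcl}
\text{free photons}\leftarrow&\boxed{\Phi_{d_1}\cdots\Phi_{d_N}}&
\to\text{mixer}\\[4pt]
\text{analyzer}\leftarrow&\boxed{\Phi_D}&\to\text{mixer}\\[4pt]
&\boxed{\Phi_D^{\otimes n}}&\rightrightarrows\text{mixer}
\end{array}
\]
The $N$-photon source. All three rows feed the same mixer, whose
record sets the analyzer of the control photon. For teleportation, the
first row is replaced by the unknown input and the control photon is
sent to Bob.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{tele} C. H. Bennett {\it et al.}, Phys. Rev. Lett. {\bf 70},
1895 (1993); M. \.Zukowski {\it et al.}, {\it ibid.} {\bf 71}, 4287
(1993).
\bibitem{Brendel} J. Brendel, N. Gisin, W. Tittel and H. Zbinden,
Phys. Rev. Lett. {\bf 82}, 2594 (1999).
\bibitem{Riedmatten} H. de Riedmatten {\it et al.}, Phys. Rev. A
{\bf 69}, 050304(R) (2004).
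\bibitem{Ewert} F. Ewert and P. van Loock, Phys. Rev. Lett. {\bf 113},
140403 (2014).
\bibitem{YIY} T. Yamazaki, R. Ikuta and T. Yamamoto, arXiv:2301.06551.
\bibitem{YA} T. Yamazaki and K. Azuma, Phys. Rev. Lett. {\bf 134},
200801 (2025). The idea of trading dimension for success probability
is taken from this work.
\bibitem{Calsamiglia} J. Calsamiglia, Phys. Rev. A {\bf 65}, 030301(R)
(2002).
\bibitem{Bharos} N. Bharos, L. Markovich and J. Borregaard,
arXiv:2401.15066.
\bibitem{Ustun} G. \"Ust\"un, E. G. Rieffel, S. J. Devitt and
J. Saied, Phys. Rev. Applied {\bf 24}, 044024 (2025).
\bibitem{UG} G. \"Ust\"un and M. J. Gullans, arXiv:2612.43102.
\bibitem{KLM} E. Knill, R. Laflamme and G. J. Milburn, Nature
{\bf 409}, 46 (2001).
\bibitem{Dusek} M. Du\v sek, arXiv:quant-ph/0107119.
\bibitem{Grice} W. P. Grice, Phys. Rev. A {\bf 84}, 042331 (2011).
\bibitem{WF} I. D. Ivanovi\'c, J. Phys. A {\bf 14}, 3241 (1981);
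W. K. Wootters and B. D. Fields, Ann. Phys. {\bf 191}, 363 (1989).
\bibitem{Reck} M. Reck, A. Zeilinger, H. J. Bernstein and P. Bertani,
Phys. Rev. Lett. {\bf 73}, 58 (1994).
\bibitem{moments} Second moments of this kind are familiar from boson
sampling with random interferometers. For $M$ single photons the right
side of (\ref{many}) equals $M+1$, the normalized fourth moment of a
Gaussian permanent found by S. Aaronson and A. Arkhipov, Theory
Comput. {\bf 9}, 143 (2013). See also A. W. Harrow, arXiv:2309.00715,
and, for expressions in terms of reduced purities, Z. Kolarovszki
{\it et al.}, {\it General framework for anticoncentration and linear
cross-entropy benchmarking in photonic quantum advantage experiments},
preprint (2026).
\bibitem{filter} This is the local filtering of C. H. Bennett,
H. J. Bernstein, S. Popescu and B. Schumacher, Phys. Rev. A {\bf 53},
2046 (1996). Such corrections are also allowed in
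Refs.~\cite{Ustun,UG}.
\bibitem{HOW} M. Horodecki, J. Oppenheim and A. Winter, Commun. Math.
Phys. {\bf 269}, 107 (2007). There the measurement is chosen at random
on the whole Hilbert space, with no restriction to linear optics.
\bibitem{WAY} M. Ozawa, Phys. Rev. Lett. {\bf 88}, 050402 (2002). For
qubits and polarization-preserving interferometers, photon-number
fluctuations were used to bound unambiguous Bell analysis by A. Olivo
and F. Grosshans, Phys. Rev. A {\bf 98}, 042323 (2018).
\bibitem{Bose} S. Bose, V. Vedral and P. L. Knight, Phys. Rev. A
{\bf 57}, 822 (1998). In dimension $d_0$ the basis consists of the
states $\sum_te^{2\pi irt/d_0}\ket{t,t+a,t+b}$. Each outcome fixes the
differences of three time bins and a linear phase, so one common
summation index remains along the chain.
\bibitem{Paesani} S. Paesani {\it et al.}, Phys. Rev. Lett. {\bf 126},
230504 (2021).
\bibitem{Aralov} A. Aralov {\it et al.}, {\it Photon catalysis for
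general multimode multi-photon quantum state preparation}, preprint
(2025).
\bibitem{Migdall} A. L. Migdall, D. Branning and S. Castelletto, Phys.
Rev. A {\bf 66}, 053805 (2002).
\bibitem{BSG} Q. Zhang {\it et al.}, Phys. Rev. A {\bf 77}, 062316
(2008); S. Bartolucci {\it et al.}, arXiv:2106.13825.
\end{thebibliography}

\end{document}
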